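\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Packings by Ellipsoids of Arbitrary Eccentricity]{Packings by Ellipsoids of Arbitrary Eccentricity: The Dimension of the Residual Set and a Lower Scaling Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider families of disjoint ellipsoids in $\R^n$, with no restriction on their sizes, orientations or eccentricities. We prove that the uncovered set has Hausdorff dimension at least $n-1+\frac1{13}$ in every open set which it meets. Earlier results of this type, beginning with Larman's bound $1.03$ for discs, require that the bodies do not become thin. Our estimate extends to affine images of convex bodies with pinched curvature. We also show that $N$ disjoint ellipses in the unit square leave an area of at least $N^{-3/4}/400$ uncovered. This gives the bound $n-1+\frac17$ for the lower Minkowski dimension.
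\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By Vitali's covering theorem, an open set can be filled up to a null set with disjoint balls, or with ellipsoids of any prescribed shapes. Such fillings are the basis of many exact constructions, for instance of the coated ellipsoid assemblages in the theory of composites \cite[Chapter 7]{Mi02}. Since round bodies do not fit together, infinitely many scales are needed, and a fractal set is left over. It is a classical problem to decide how small this set can be.

\subsection{Packings by discs}
By a \emph{packing} we mean a family $\cP$ of pairwise disjoint, bounded, open subsets of $\R^n$, $n\geq 2$. Its \emph{residual set} is the closed set
\begin{align*}
S:=\R^n\setminus\bigcup_{E\in\cP}E .
\end{align*}
It contains the boundary of each $E\in\cP$, so the trivial lower bound for its dimension is $n-1$.

For discs more is known. Wesler \cite{We60} showed that the radii in an infinite packing which exhausts a disc have a divergent sum, and Melzak \cite{Mel66} began the study of their exponent of convergence. The residual set of the Apollonian packing has Hausdorff dimension approximately $1.3057$ \cite{Bo73,McM98}. Larman \cite{La67} proved that for \emph{every} packing of discs in a square the uncovered part has Hausdorff dimension at least $1.03$. Thus there is a \emph{dimension gap} above the trivial value.

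\subsection{Other shapes and the problem of eccentricity}
Larman's theorem was extended by Megeney \cite{Meg} to convex bodies of fixed orientation and bounded radius of curvature. The most general planar result that we know is due to Maio and Ntalampekos \cite{MN22}, who established the following dichotomy:
\begin{itemize}
\item[(a)] If each curve $\partial E$ has curvature at least $k/\operatorname{length}(\partial E)$, then there is a dimension gap depending only on $k>0$.
\item[(b)] There are packings by smooth, strictly convex sets whose residual set has Hausdorff dimension $1$.
\end{itemize}
This leaves open the case of ellipses, the simplest family which is not compact modulo similarities. For an ellipse with semi-axes $a\geq b$, the best constant $k$ in (a) is comparable to $b/a$. Hence (a) gives no information if the eccentricities are unrestricted. The difficulty is that on the scale of its width a long ellipse looks like a band between two parallel lines, and such bands can be stacked without leaving any room. In view of (b), one may therefore ask whether increasingly thin ellipses can bring the dimension down to $1$.

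\subsection{The main results}
Our first result shows that this is impossible, in every dimension.

\begin{thm}
\label{thm:main}
Let $n\geq2$ and let $S$ be the residual set of a packing by ellipsoids in $\R^n$. Then for every open set $\Omega\subset\R^n$ which meets $S$,
\begin{align}
\label{eq:main}
\dim_H(S\cap\Omega)\geq n-1+\frac1{13}.
\end{align}
If $n=2$ and $|S\cap\Omega|=0$, then in each direction almost every line $L$ has the following property: every open segment $I\subset L\cap\Omega$ which meets $S$ satisfies $\dim_H(S\cap I)\geq\frac1{13}$.
\end{thm}

The gap $\frac1{13}=0.0769\ldots$ is more than twice the one obtained for discs in \cite{La67}. The argument also applies to affine images of convex bodies with principal curvatures in $[1,\Lambda]$. It then gives a gap of order $1/\log(2\Lambda)$, which in the plane is optimal up to a double logarithm (Proposition \ref{prop:pinched} and Remark \ref{rmk:sharp}).

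Our second result is a lower scaling bound for the area missed by finitely many ellipses. It yields an affinely invariant strengthening of Wesler's theorem in the plane, and a larger gap for the Minkowski dimension.

\begin{thm}
\label{thm:scaling}
The following statements hold.
\begin{itemize}
\item[(i)] If $E_1,\dots,E_N\subset(0,1)^2$ are disjoint open ellipses and $N\geq1$, then
\begin{align*}
1-\sum_{i=1}^N|E_i|\geq\frac1{400}N^{-3/4}.
\end{align*}
\item[(ii)] If a packing $\cP$ by ellipses in $(0,1)^2$ has total area $1$, then $\sum_{E\in\cP}|E|^{4/7}=\infty$.
\item[(iii)] For every packing by ellipsoids in $(0,1)^n$, $n\geq 2$, and every $r\in(0,1]$,
\begin{align*}
|\{z\in(0,1)^n:\ \dist(z,S)\leq r\}|\geq\frac1{400}r^{6/7}.
\end{align*}
In particular, $S\cap[0,1]^n$ has lower Minkowski dimension at least $n-1+\frac17$.
\end{itemize}
\end{thm}

\subsection{Outline of the article}
Section \ref{sec:dimension} contains the proof of Theorem \ref{thm:main} and its extension to pinched bodies. Theorem \ref{thm:scaling} is proved in Section \ref{sec:scaling}, which can be read independently. In Section \ref{sec:discuss} we compare the two results and state what remains open. Two elementary computations on convex arcs are deferred to the Appendix.

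\section{The Dimension of the Residual Set}
\label{sec:dimension}

As in \cite{We60,La67}, we study the packing through the chords which it cuts out of parallel lines, say the vertical ones. On each line $S$ is obtained by removing these chords one after another. The resulting Cantor set would have positive dimension if the two pieces left by each removal were at least a fixed multiple of the removed chord.

A long ellipse needs room to bend only over horizontal distances comparable to the distance from its tips. We therefore do not remove the ellipses in order of size. We shrink a vertical window, and remove an ellipse at the first moment at which it crosses the whole window. At this moment one of its tips is nearby. Hence the room on either side of it is comparable to its chord or larger, except near one point, where it may vanish quadratically. We deal with these points by measuring the room through a small negative moment.

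In Sections \ref{sec:cells}--\ref{sec:proof} we fix
\begin{align*}
s:=\frac1{13},
\end{align*}
and, until the proof of Theorem \ref{thm:main} itself, $\cP$ is a packing by ellipses in the plane.

\subsection{Strips and cells}
\label{sec:cells}
For $D\subset\R^2$ we write $D_x:=\{y:\ (x,y)\in D\}$. Each $E\in\cP$ has the form
\begin{align}
\label{eq:graph}
E=\{(x,y):\ \alpha<x<\beta,\ f_E^-(x)<y<f_E^+(x)\},
\end{align}
where $f_E^{\pm}$ is the sum of an affine function and $\pm c\sqrt{(x-\alpha)(\beta-x)}$, $c>0$. We set
\begin{align*}
\ell_E:=f_E^+-f_E^-,\qquad \kappa_E:=\mp(f_E^{\pm})''>0 .
\end{align*}
We say that $E$ \emph{spans} a compact interval $J$ if $J\subset(\alpha,\beta)$. The only quantitative properties of ellipses which we need are the following; they are proved in the Appendix.

\begin{lem}
\label{lem:arc}
Let $E$ span $J$.
\begin{itemize}
\item[(i)] If $J$ lies in a compact interval of length $3|J|$ which $E$ does not span, then
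\begin{align*}
\min_J\kappa_E\geq\frac{\max_J\ell_E}{72|J|^2}.
\end{align*}
\item[(ii)] For $x_0\in J$, the function $\Delta(x):=\int_{x_0}^x(x-t)\kappa_E(t)\,dt$ satisfies
\begin{align*}
\Delta(x)\geq\frac{(x-x_0)^2}{4|J|^2}\max_J\Delta\quad\mbox{for all }x\in J.
\end{align*}
\end{itemize}
\end{lem}

A \emph{strip} over a compact interval $J$ of positive length is a set
\begin{align*}
R=\{(x,y):\ x\in J,\ \phi^-(x)\leq y\leq\phi^+(x)\}
\end{align*}
with the following properties:
\begin{itemize}
\item the \emph{floor} $\phi^-$ is affine, or equals $f_E^+$ for some $E\in\cP$ spanning $J$;
\item the \emph{ceiling} $\phi^+$ is affine, or equals $f_F^-$ for some $F\in\cP$ spanning $J$;
\item the graphs of $\phi^{\pm}$ lie in $S$;
\item the \emph{height} $g_R:=\phi^+-\phi^-$ is non-negative and not identically zero.
\end{itemize}
The height is convex. A strip over $J$ is a \emph{cell} if it meets no member of $\cP$ which spans $J$. We put
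\begin{align*}
h(R):=\max_Jg_R,\qquad\rho(R):=\frac1{|J|}\int_Jg_R^{-s}\,dx,
\end{align*}
and call $R$ \emph{flat} if $\min_Jg_R\geq\frac12h(R)$. Finally, we choose a minimum point $x_0\in J$ of $g_R$ and write $u_R(x):=(x-x_0)/|J|$. The integral of $|u|^{-2s}$ over an interval of length one is at most $4^s/(1-2s)$. Hence, for $\lambda>0$,
\begin{align}
\label{eq:moment}
g_R\geq\lambda u_R^2\quad\Longrightarrow\quad\rho(R)\leq\frac{4^s}{1-2s}\lambda^{-s}.
\end{align}

\begin{lem}
\label{lem:shape}
Every strip $R$ over $J$ satisfies
\begin{align}
\label{eq:good}
g_R\geq\tfrac14h(R)u_R^2,\qquad h(R)^{-s}\leq\rho(R)\leq\tfrac32h(R)^{-s}.
\end{align}
If $R$ is not flat, then $g_R\leq\frac56h(R)$ on the middle third of $J$.
\end{lem}

\begin{proof}
By Taylor's formula,
\begin{align*}
g_R(x)=g_R(x_0)+g_R'(x_0)(x-x_0)+\Delta^-(x)+\Delta^+(x),
\end{align*}
where each of $\Delta^{\pm}$ is zero or as in Lemma \ref{lem:arc}(ii). All four terms are non-negative on $J$, and each is at least $\frac14u_R^2$ times its own maximum. Summing gives the first inequality in \eqref{eq:good}. The bounds for $\rho$ follow from \eqref{eq:moment}, since $16^s/(1-2s)<\frac32$.

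Every point of the middle third is a convex combination of $x_0$ and an endpoint of $J$ in which $x_0$ has weight at least $\frac13$. If $R$ is not flat, convexity thus bounds $g_R$ there by $\frac13g_R(x_0)+\frac23h(R)\leq\frac56h(R)$.
\end{proof}

The first estimate in \eqref{eq:good} is a non-concentration property of the kind used by Kleinbock and Margulis \cite{KM98}. It shows in particular that the part of a strip above a subinterval of positive length is again a strip.

\begin{lem}
\label{lem:decomp}
Let $R$ be a strip over $J$ with $|S\cap R|=0$, and let $\cF$ consist of the members of $\cP$ which span $J$ and meet $R$. Then there is a non-empty, at most countable family of disjoint cells $R_i\subset R$ over $J$ such that each $F\in\cF$ provides the floor of one of them and the ceiling of another, and
\begin{align}
\label{eq:sum}
g_R=\sum_ig_{R_i}+\sum_{F\in\cF}\ell_F\quad\mbox{a.e. on }J.
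\end{align}
\end{lem}

\begin{proof}
The part of $F\in\cF$ above $J$ is connected and misses the graphs of $\phi^{\pm}$, so it lies in $R$. Similarly, $\cF$ is totally ordered by vertical position over $J$. For each partition of $\cF$ into a lower class $\cF^-$ and an upper class $\cF^+$, either of which may be empty, we define
\begin{align*}
\psi^-:=\sup\big(\{\phi^-\}\cup\{f_F^+:F\in\cF^-\}\big),\qquad
\psi^+:=\inf\big(\{\phi^+\}\cup\{f_F^-:F\in\cF^+\}\big).
\end{align*}
If $\cF^-$ is empty, then $\psi^-=\phi^-$. If it has a top element $F$, then $\psi^-=f_F^+$. Otherwise $\psi^-$ is the pointwise limit, along an increasing cofinal sequence in $\cF^-$, both of the concave functions $f_F^+$ and of the convex functions $f_F^-$. In this case it is affine. The analogous statements hold for $\psi^+$. As $S$ is closed, the graphs of $\psi^{\pm}$ lie in $S$.

The sets $\{x\in J,\ \psi^-(x)\leq y\leq\psi^+(x)\}$ form a partition of $R\setminus\bigcup_{F\in\cF}F$. Those with $\psi^+\equiv\psi^-$ lie in the null set $S\cap R$. The others are cells of positive area, and we take them as the $R_i$. Fubini's theorem gives \eqref{eq:sum}. The two sets adjacent to $F\in\cF$ are cells, because there $(\psi^+-\psi^-)''\geq\kappa_F>0$. If $\cF=\emptyset$, then $R$ itself is a cell.
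\end{proof}

\subsection{The distribution of mass among cells}
\label{sec:weights}
Let $R$ be a cell over $J$ with $|S\cap R|=0$. Let $J'$ be one of the three closed thirds of $J$, and let $R'$ be the part of $R$ above $J'$. We call the cells obtained from $R'$ in Lemma \ref{lem:decomp} the \emph{children} of $R$ over $J'$.

We regard $\rho$ as a resistance, in the spirit of the correspondence between flows on trees and dimension \cite{Ly90}. The next lemma says that the children, connected in parallel, have no larger resistance than $R'$. We also need the mass of a child to be at most linear in its height. To achieve this we allow a small error on children which are not flat. For $\tau\in(0,\frac12)$ we therefore set
\begin{align*}
\omega(R):=\begin{cases}1&\mbox{if $R$ is flat},\\ 1-\tau&\mbox{otherwise}.\end{cases}
\end{align*}

\begin{lem}
\label{lem:weights}
For each $\tau\in(0,\frac12)$ there is a constant $C_\tau$ with the following property. If $R_1,R_2,\dots$ are the children of $R$ over $J'$, then there are numbers $p_i\geq0$ with $\sum_ip_i=1$ and
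\begin{align}
\label{eq:weights}
p_i\leq C_\tau\frac{h(R_i)}{h(R')},\qquad\sum_ip_i^2\,\omega(R_i)\rho(R_i)\leq\rho(R').
\end{align}
\end{lem}

\begin{proof}
After a vertical dilation we have $h(R')=1$. We write $g,\rho$ for the quantities associated with $R'$, and $g_i,h_i,\rho_i,u_i$ for those associated with $R_i$. Then $\rho_i\geq\rho\geq1$. Let $\cF$ be the family of ellipses removed from $R'$. If $\cF=\emptyset$, the only child is $R'$ and we take $p_1=1$. So we assume $\cF\neq\emptyset$.

\emph{Step 1: The children are comparable to the adjacent chords.}
Let $\cF_i$ consist of the one or two members of $\cF$ which provide the floor or the ceiling of $R_i$, and put
\begin{align*}
w_i:=h_i+\frac12\sum_{F\in\cF_i}\max_{J'}\ell_F.
\end{align*}
Since $R$ is a cell, no $F\in\cF$ spans $J$. Lemma \ref{lem:arc}(i) hence gives $g_i''\geq(w_i-h_i)/(36|J'|^2)$. Expanding at the minimum point, we obtain $72g_i\geq(w_i-h_i)u_i^2$. By \eqref{eq:good} also $4g_i\geq h_iu_i^2$, so that
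\begin{align}
\label{eq:76}
g_i\geq\frac{w_i}{76}u_i^2 .
\end{align}
Integration shows that $\sum_iw_i<\infty$. Moreover, $\max|u_i|\geq\frac12$ and $304^s/(1-2s)=1.834\ldots$, whence by \eqref{eq:moment}
\begin{align}
\label{eq:child}
w_i\leq304h_i,\qquad\rho_i\leq Aw_i^{-s},\qquad A:=1.84.
\end{align}
Thus the first claim in \eqref{eq:weights} follows once $p_i/w_i$ is bounded in terms of $\tau$.

We label the children so that $w_1$ is largest, and set $W:=\sum_{i\geq2}w_i>0$. Each $F\in\cF$ belongs to exactly two of the sets $\cF_i$, and so to at least one with $i\geq2$. By \eqref{eq:sum} and continuity,
\begin{align}
\label{eq:W}
w_1+W\geq1,\qquad g\leq g_1+2W.
\end{align}

If $w_1\leq W$, we choose $p_i:=w_i/(w_1+W)\leq\min\{w_i,\frac12\}$. Then
\begin{align*}
\sum_ip_i^2\rho_i\leq A\sum_ip_i^{2-s}\leq2^{s-1}A<1\leq\rho,
\end{align*}
and we are done. From now on we assume $w_1>W$, so that $w_1>\frac12$.

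\emph{Step 2: The parallel resistance.} We claim that
\begin{align}
\label{eq:parallel}
\frac1{\rho_1}+\frac{W^s}{A}\geq\frac1\rho.
\end{align}
If $W\geq\frac14$, then by \eqref{eq:child} the left hand side is at least $(2^{-s}+4^{-s})/A>1.846/A>1$.

If $W\leq\frac14$, then $h_1\geq\frac12$ by \eqref{eq:W}, and so $g_1\geq u_1^2/8$. By \eqref{eq:moment}, $\rho_1\leq32^s/(1-2s)<1.55$. For $\frac1{100}\leq W\leq\frac14$ we have $W^s>0.7$, and \eqref{eq:parallel} follows from $1/1.55+0.7/1.84>1$.

Finally, let $W\leq\frac1{100}$. The function $t\mapsto t^{-s}-(t+2W)^{-s}$ is positive and decreasing. Using \eqref{eq:W} and substituting $u=4\sqrt{W}v$, we find
\begin{align*}
\rho_1-\rho
&\leq\int_\R\Big[\Big(\frac{u^2}8\Big)^{-s}-\Big(\frac{u^2}8+2W\Big)^{-s}\Big]du\\
&=8\sqrt W(2W)^{-s}\int_0^\infty\big[v^{-2s}-(1+v^2)^{-s}\big]dv.
\end{align*}
The last integrand is at most $v^{-2s}-2^{-s}$ for $v\leq1$, and at most $sv^{-2}$ for $v\geq1$. The integral is thus at most $\frac1{1-2s}-2^{-s}+s<\frac5{16}$, and
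\begin{align}
\label{eq:smallW}
\rho_1-\rho\leq\tfrac52W^{\frac12-s}.
\end{align}
Now $\frac52W^{\frac12-2s}\leq\frac52\cdot100^{-9/26}<0.51<1/A$. Since $1/\rho-1/\rho_1\leq\rho_1-\rho$, this proves \eqref{eq:parallel}.

\emph{Step 3: Conclusion.} For $\theta\in[0,1]$ we put $p_1:=1-\theta$ and $p_i:=\theta w_i/W$, $i\geq2$. Then $p_1\leq2w_1$, and \eqref{eq:child} yields
\begin{align}
\label{eq:theta}
\sum_ip_i^2\omega(R_i)\rho_i\leq(1-\theta)^2\omega(R_1)\rho_1+\theta^2AW^{-s}.
\end{align}
We fix $W_0\in(0,\frac1{100}]$ with $\frac52W_0^{\frac12-s}\leq\tau$ and distinguish three cases.
\begin{itemize}
\item If $W\geq W_0$, we take $\theta:=(W^s/A)(1/\rho_1+W^s/A)^{-1}$. The right hand side of \eqref{eq:theta} is then at most $(1/\rho_1+W^s/A)^{-1}\leq\rho$.
\item If $W<W_0$ and $R_1$ is not flat, we take $\theta:=0$. By \eqref{eq:smallW}, $(1-\tau)\rho_1\leq(1-\tau)(1+\tau)\rho\leq\rho$.
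\item If $W<W_0$ and $R_1$ is flat, we take $\theta:=W$. Here $g_1\geq\frac14$, so $g\leq(1+8W)g_1$ and $\rho_1\leq(1+8W)^s\rho\leq(1+W)\rho$. As $AW^{1-s}\leq1$, the right hand side of \eqref{eq:theta} is at most $(1-W)\rho+W\leq\rho$.
\end{itemize}
In each case $p_i\leq w_i/W_0$ for all $i$. This proves the lemma with $C_\tau=304/W_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}
We first treat a single cell. It is essential here that the weights of Lemma \ref{lem:weights} are numbers, and not functions of $x$.

\begin{prop}
\label{prop:cell}
Let $R$ be a cell over $J$ with $|S\cap R|=0$. Then $\dim_H(S\cap R)_x\geq s$ for almost every $x\in J$.
\end{prop}

\begin{proof}
We normalise $h(R)=1$, fix $\epsilon\in(0,s)$, and put
\begin{align*}
\sigma:=s-\epsilon,\qquad\tau:=\tfrac29\big(1-(\tfrac56)^\epsilon\big).
\end{align*}
It suffices to prove the lower bound $\sigma$.

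\emph{Step 1: A random sequence of cells.}
Let $x\in J$ not be an endpoint of any interval obtained from $J$ by repeated trisection, and let $J^k$ be the interval of generation $k$ which contains $x$. We set $R^0:=R$. Given the cell $R^k$ over $J^k$, we choose $R^{k+1}$ at random among its children over $J^{k+1}$. For this we use the weights of Lemma \ref{lem:weights}, fixed once for each cell and each third. Let $\PP_x$ be the resulting law, and let $\PP$ be the joint law when $x$ is first drawn uniformly from $J$. We abbreviate $g^k:=g_{R^k}$ and $h^k:=h(R^k)$.

Let $\mu^k$ be the product of the first $k$ weights which were used. This is the $\PP_x$-probability of the path $(R^0,\dots,R^k)$, and it is the same for all $x\in J^k$. Consequently, under $\PP$ and conditionally on this path, $x$ is uniformly distributed on $J^k$. The same holds if $k$ is replaced by a finite stopping time.

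The intervals $R^k_x$ are nested. An ellipse which meets the vertical line through $x$ spans $J^k$ for large $k$, and then misses $R^k$. Hence $\bigcap_kR^k_x\subset(S\cap R)_x$. For almost every $x$ the latter set is null, so the intersection is a single point $Y\in(S\cap R)_x$, and $g^k(x)\to0$. By \eqref{eq:good} we have $\mathbb{E}h^k\leq48\,\mathbb{E}g^k(x)\to0$. As $h^k$ is non-increasing, $h^k\to0$ almost surely.

\emph{Step 2: A supermartingale.}
For a cell $Q$ we define $\Psi(Q):=\omega(Q)\rho(Q)h(Q)^\epsilon$. Let $Q_1',Q_2',Q_3'$ be the parts of $Q$ above the left, middle and right third of its base. We claim that
\begin{align}
\label{eq:thirds}
\frac13\sum_{j=1}^3\rho(Q_j')h(Q_j')^\epsilon\leq\Psi(Q).
\end{align}
Since $\rho(Q)=\frac13\sum_j\rho(Q_j')$, this is clear if $Q$ is flat. Otherwise Lemma \ref{lem:shape} gives $h(Q_2')\leq\frac56h(Q)$ and $\rho(Q_2')\geq h(Q)^{-s}\geq\frac23\rho(Q)$. Then \eqref{eq:thirds} follows from the choice of $\tau$.

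Given the path up to time $k$, each third of $J^k$ is chosen with probability $\frac13$. A child is then chosen with probability $p_i$, and $\mu^k$ is multiplied by $p_i$. Heights do not increase, so \eqref{eq:weights} and \eqref{eq:thirds} show that $\mu^k\Psi(R^k)$ is a non-negative supermartingale under $\PP$. It is therefore almost surely bounded. Since $\Psi(R^k)\geq\frac12(h^k)^{-\sigma}$, we infer
\begin{align}
\label{eq:Z}
Z:=\sup_k\mu^k(h^k)^{-\sigma}<\infty\quad\mbox{almost surely}.
\end{align}

\emph{Step 3: Passage to arbitrary intervals.}
For $m\geq1$ let $T=T_m\geq1$ be the first $k$ with $h^k\leq2^{-m}$. By \eqref{eq:good}, the maximum of $g^{T-1}$ on $J^T$ is at least $h^{T-1}/144$. The first estimate in \eqref{eq:weights} and \eqref{eq:Z} thus give
\begin{align*}
\mu^T\leq144C_\tau Z(h^{T-1})^{\sigma-1}h^T\leq144C_\tau Z\,2^{m(1-\sigma)}h^T.
\end{align*}
Next, \eqref{eq:good} and the uniform distribution of $x$ on $J^T$ imply
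\begin{align*}
\PP\big(g^T(x)<m^{-4}h^T\big)\leq4m^{-2}.
\end{align*}
By the Borel--Cantelli lemma, there is almost surely an $m_0$ such that
\begin{align}
\label{eq:density}
\mu^{T_m}\leq m^5\,2^{m(1-\sigma)}g^{T_m}(x)\quad\mbox{for all }m\geq m_0.
\end{align}
For almost every $x$ we may hence fix $m_0$ such that the event $G$ described by \eqref{eq:density} has positive $\PP_x$-probability. Then $\nu(\cdot):=\PP_x(\{Y\in\cdot\}\cap G)$ is a non-zero measure on $(S\cap R)_x$.

Let $I$ be an interval of length $2^{-m}$, $m\geq m_0$. Among the finite paths which end at their time $T_m$, none is an initial segment of another. Their terminal intervals $R^{T_m}_x$ are therefore disjoint, and they have lengths $g^{T_m}(x)\leq2^{-m}$. Those which meet $I$ have total length at most $3\cdot2^{-m}$. Summing over the paths which meet $I$ in this way and satisfy the inequality in \eqref{eq:density}, we obtain
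\begin{align*}
\nu(I)\leq3m^5\,2^{-m\sigma}.
\end{align*}
The mass distribution principle now yields $\dim_H(S\cap R)_x\geq\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Lines in the plane.}
Let $n=2$ and $|S\cap\Omega|=0$, and take the given direction to be vertical. We consider all strips contained in $\Omega$ whose base has rational endpoints and whose floor and ceiling are arcs of members of $\cP$. There are countably many of them, and by Lemma \ref{lem:decomp} each contains a cell with the same base. We choose one such cell for each strip and discard the null set of those $x$ for which the conclusion of Proposition \ref{prop:cell} fails for one of these cells, or for which $|(S\cap\Omega)_x|>0$.

For a remaining $x$, let $I\subset\Omega$ be an open segment of the vertical line through $x$ which meets $S$. It is covered by chords up to a null set, but it is not contained in a single chord. So it meets two ellipses. Over a sufficiently short rational interval around $x$, the region between them is one of our strips, and its section at $x$ lies in $I$. Hence $\dim_H(S\cap I)\geq s$.

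\emph{Step 2: Proof of \eqref{eq:main}.}
We use the following slicing fact \cite[Theorem 7.7]{Ma95}. If $\cH^t(D)=0$ and $\pi$ is an orthogonal projection onto a subspace of dimension $k\leq t$, then $\cH^{t-k}(D\cap\pi^{-1}(z))=0$ for almost every $z$ in this subspace.

We may assume that $\Omega$ is a ball. Suppose that $\cH^{n-1+\sigma}(S\cap\Omega)=0$ for some $\sigma\in(0,s)$. Then $S\cap\Omega$ is a non-empty null set, so $\Omega$ meets two different ellipsoids $E,F\in\cP$. We pick $a\in E\cap\Omega$ and $b\in F\cap\Omega$, and call the direction of $b-a$ vertical. Every vertical line which passes close to $a$ meets $E\cap\Omega$ and $F\cap\Omega$, and hence also $S\cap\Omega$.

By slicing, there is a two-dimensional plane $\Pi$, containing vertical lines and passing arbitrarily close to $a$, with $\cH^{1+\sigma}(S\cap\Omega\cap\Pi)=0$. By slicing again, almost every vertical line in $\Pi$ meets $S\cap\Omega$ in an $\cH^\sigma$-null set. But the non-empty sections of the ellipsoids form a packing by ellipses in $\Pi$, with residual set $S\cap\Pi$. This contradicts Step 1.
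\end{proof}

\subsection{Variations on Theorem \ref{thm:main}}
\label{sec:var}
Let $\Lambda\geq1$. We call a bounded open convex set with $C^2$ boundary \emph{$\Lambda$-pinched} if one of its affine images has all principal curvatures in $[1,\Lambda]$. Ellipsoids are $1$-pinched.

\begin{prop}
\label{prop:pinched}
There is an absolute constant $c>0$ such that Theorem \ref{thm:main} holds for all packings by $\Lambda$-pinched sets, with $\frac1{13}$ replaced by $c/\log(2\Lambda)$.
\end{prop}

For bodies of fixed orientation, a logarithmic dependence on the curvature bound and the passage to higher dimensions by slicing already appear in \cite{Meg}.

\begin{proof}
Put $\Gamma:=(2\Lambda)^6$. By Lemma \ref{lem:sections}, both arcs of every plane section satisfy Lemma \ref{lem:arc} with $72\Gamma$ and $4\Gamma$ in place of $72$ and $4$. We repeat the proof above with a smaller $s$. The denominators in the first estimate of \eqref{eq:good} and in \eqref{eq:76} become $4\Gamma$ and $76\Gamma$. We may take $A=(304\Gamma)^s/(1-2s)$, and the right hand side of \eqref{eq:smallW} acquires a factor $\sqrt\Gamma$.

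Let $W_1:=(10\sqrt\Gamma)^{-3}$. For $s=c/\log(2\Lambda)$, with $c$ sufficiently small, we have
\begin{align*}
s\leq\tfrac1{13},\qquad A\leq1.1,\qquad W_1^s\geq\tfrac12.
\end{align*}
The bounds $\rho(R)\leq\frac32h(R)^{-s}$ and $2^{s-1}A<1$ then persist. If $W\geq W_1$, the left hand side of \eqref{eq:parallel} is at least $(2^{-s}+\frac12)/A>1$. If $W\leq W_1$, then \eqref{eq:parallel} follows from the new form of \eqref{eq:smallW}, because
\begin{align*}
\tfrac52\sqrt\Gamma\,W^{\frac12-2s}\leq\tfrac52\sqrt\Gamma\,W_1^{1/3}=\tfrac14\leq A^{-1}.
\end{align*}
In the rest of the argument only $W_0$ and multiplicative constants change, and these do not affect the dimension.
\end{proof}

\begin{rmk}
\label{rmk:sharp}
For $n=2$ and large $\Lambda$, the gap cannot exceed $C\log\log\Lambda/\log\Lambda$.

Indeed, let $\delta>0$ be small. Mollify the support function of $[\frac\delta2,1-\frac\delta2]^2$, taken about its centre, at scale $\delta/8$, and add $\delta/4$. This gives a convex set $K$ with $(\delta,1-\delta)^2\subset K\subset(0,1)^2$ and radius of curvature in $[\delta/4,C/\delta]$, so $K$ is $C\delta^{-2}$-pinched. The maximal open dyadic squares in $(0,1)^2\setminus K$ have sides $r_i\leq\delta$. At most $C2^j$ of them have side $2^{-j}$, since their parents meet $\partial K$. For $t:=2\log\log(1/\delta)/\log(1/\delta)$ we therefore have
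\begin{align*}
\sum_ir_i^{1+t}\leq C\delta^t/t\leq\tfrac12 .
\end{align*}
Now repeat the construction in each of these squares. Apart from countably many rectifiable curves, the residual set in $(0,1)^2$ is covered by the squares of every generation. It is hence $\cH^{1+t}$-null.
\end{rmk}

\section{Finite Packings and Scaling}
\label{sec:scaling}

We now turn to Theorem \ref{thm:scaling}. We first recall a planar counting argument, which bounds the area missed by a finite packing in terms of the areas of its members. We then apply it to a suitably chosen number of the largest ellipses.

\subsection{An inequality of Fejes T\'oth type}
We use the following result of L.~Fejes T\'oth \cite{FT50}; see also \cite[Chapter 3]{PA95}. Given $k$ non-overlapping convex bodies in a convex polygon with at most six sides, one can enclose them in non-overlapping convex polygons, within the same container, which have at most $6k$ sides in total. The next lemma is an application of his method.

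\begin{lem}
\label{lem:FT}
If $E_1,\dots,E_k\subset(0,1)^2$ are disjoint open ellipses, then
\begin{align*}
1-\sum_{i=1}^k|E_i|\geq\frac1{10k^2}\Big(\sum_{i=1}^k|E_i|^{1/3}\Big)^3.
\end{align*}
\end{lem}

\begin{proof}
Let $P_i\supset E_i$ be the polygons above, with $m_i\geq3$ sides. Among the convex $m$-gons containing a disc, the circumscribed regular one has least area. By affine invariance, $|P_i|\geq|E_i|\frac{m_i}\pi\tan\frac\pi{m_i}$. Since $t\cot t\leq1-t^2/3$ on $(0,\frac\pi2)$, this implies
\begin{align*}
|P_i|-|E_i|\geq\frac{|E_i|}{\varphi(m_i)^2},\qquad\varphi(m):=\Big(\frac{3m^2}{\pi^2}-1\Big)^{1/2}.
\end{align*}
The function $\varphi$ is increasing and concave on $[3,\infty)$, and $\varphi(6)^2<10$. The inequalities of H\"older and Jensen hence give
\begin{equation*}
\Big(\sum_i|E_i|^{1/3}\Big)^3\leq\Big(\sum_i\varphi(m_i)\Big)^2\sum_i\frac{|E_i|}{\varphi(m_i)^2}\leq10k^2\Big(1-\sum_i|E_i|\Big).\qedhere
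\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:scaling}}
Parts (ii) and (iii) will follow by truncating the packing and inserting the result into (i). This way of turning a lower scaling bound into a bound on regularity is used for differential inclusions in \cite[Theorem 1]{RTZ19}.

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
\emph{Step 1: Proof of (i).}
We order the numbers $a_i:=|E_i|^{1/3}$ decreasingly, and set
\begin{align*}
V:=1-\sum_{i=1}^Na_i^3,\qquad\gamma:=\frac5{12},\qquad M:=\max_{1\leq j\leq N}j^{-\gamma}\sum_{i=1}^ja_i.
\end{align*}
Let the maximum be attained at $j=k$, and put $b_i:=M(i^\gamma-(i-1)^\gamma)$. For $l\in\{0,k\}$ and $l<j\leq N$ we have $\sum_{l<i\leq j}a_i\leq\sum_{l<i\leq j}b_i$. Summation by parts gives $\sum_{l<i\leq N}a_i^3\leq\sum_{l<i\leq N}a_i^2b_i$, and H\"older's inequality then gives
\begin{align}
\label{eq:major}
\sum_{l<i\leq N}a_i^3\leq\sum_{i>l}b_i^3,\qquad l\in\{0,k\}.
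\end{align}
By Jensen's inequality, for $l\geq1$,
\begin{align*}
\sum_{i>l}b_i^3\leq\int_l^\infty(M\gamma t^{\gamma-1})^3dt=\frac{125}{1296}M^3l^{-3/4}.
\end{align*}
As $b_1=M$, the case $l=0$ of \eqref{eq:major} yields $1-V\leq1.1M^3$. The case $l=k$, together with Lemma \ref{lem:FT} for $E_1,\dots,E_k$, yields
\begin{align*}
V\geq\Big(\frac1{10}-\frac{125}{1296}\Big)M^3k^{-3/4}\geq0.0032\,(1-V)N^{-3/4}.
\end{align*}
If $V\leq\frac1{400}$, this proves (i). Otherwise (i) is trivial.

\emph{Step 2: Proof of (ii).}
By (i) the packing is infinite. We order it by decreasing area. If $\sum_i|E_i|^{4/7}$ were finite, then $|E_i|=o(i^{-7/4})$. The first $N$ ellipses would miss only the area $\sum_{i>N}|E_i|=o(N^{-3/4})$, contradicting (i).

\emph{Step 3: Proof of (iii).}
By Fubini's theorem, applied to the squares $(0,1)^2\times\{z\}$, it suffices to consider $n=2$. Let $N$ be the number of ellipses whose minor semi-axis exceeds $r$. Every point of the square outside these $N$ ellipses lies within distance $r$ of $S$, so we may assume $N\geq1$.

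Let $E$ be one of these ellipses, and let $E'\subset E$ be the set of points at distance more than $r$ from $\partial E$. Then $E'+B_r(0)\subset E$, and the Brunn--Minkowski inequality gives $|E\setminus E'|\geq\pi r^2$. By (i), the area in question is therefore at least
\begin{align*}
\tfrac1{400}N^{-3/4}+\pi r^2N.
\end{align*}
The first term is at least $\frac1{400}r^{6/7}$ if $N\leq r^{-8/7}$, and the second one is otherwise.
\end{proof}

\section{Discussion and Summary}
\label{sec:discuss}

\subsection{Hausdorff and Minkowski dimension}
Theorem \ref{thm:main} does not follow from Theorem \ref{thm:scaling}. A hierarchy of ever thinner ellipses resembles a self-affine carpet, and for such carpets the Hausdorff dimension can be strictly smaller than the Minkowski dimension \cite{McM84}. The reason is that a count of pieces may be dominated by a few exceptional columns. This is why Section \ref{sec:dimension} works with almost every line rather than with an average over lines.

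\subsection{Open questions}
We have not determined the optimal constants. In the plane, the infimum of the Hausdorff dimensions over all packings by ellipses lies between $\frac{14}{13}$ and the Apollonian value. We do not know whether it is strictly smaller than the latter.

The hypotheses of Proposition \ref{prop:pinched} and of \cite{MN22} are not comparable: we allow arbitrary affine distortion, whereas \cite{MN22} needs no upper curvature bound. We do not know whether a gap persists for all affine images of a fixed strictly convex set, for instance of a lens. The first estimate in \eqref{eq:good} fails near the corners of such a set.

\subsection{Summary}
The dimension gap for packings by balls survives if every ball is distorted by its own affine map. It is at least $\frac1{13}$ for the Hausdorff dimension, and at least $\frac17$ for the Minkowski dimension of packings in a cube. In the plane it is visible on almost every line in every direction.

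\section{Appendix}
\label{sec:append}

It remains to prove the estimates for convex arcs which were used in Section \ref{sec:dimension}.

\begin{proof}[Proof of Lemma \ref{lem:arc}]
(i) A direct computation shows that $\kappa_E\ell_E^3$ is constant and that
\begin{align*}
\frac{\kappa_E(x)}{\ell_E(x)}=\frac18\Big(\frac1{x-\alpha}+\frac1{\beta-x}\Big)^2.
\end{align*}
By assumption one of $\alpha,\beta$ lies within distance $3|J|$ of all points of $J$. So this ratio is at least $1/(72|J|^2)$ on $J$. We evaluate it at the point of $J$ where $\ell_E$ is largest, which is also the point where $\kappa_E$ is smallest.

(ii) By scaling we may assume $\kappa_E=-f''$ with $f(x)=\sqrt{1-x^2}$. Let $q(x):=1-xx_0$. Then $q(x)^2-f(x)^2f(x_0)^2=(x-x_0)^2$, and therefore
\begin{align*}
f(x_0)\Delta(x)=q(x)-f(x)f(x_0)=\frac{(x-x_0)^2}{q(x)+f(x)f(x_0)}.
\end{align*}
The denominator lies between $q(x)$ and $2q(x)$. Let $x_1\in J$ be a maximum point of $\Delta$. Since $q(x_1)\geq|x_1-x_0|>0$, we have for $x\in J$
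\begin{align*}
q(x)\leq q(x_1)+|J|\leq\frac{2|J|}{|x_1-x_0|}q(x_1).
\end{align*}
Consequently,
\begin{equation*}
\frac{\Delta(x)}{\Delta(x_1)}\geq\frac{(x-x_0)^2}{(x_1-x_0)^2}\,\frac{q(x_1)}{2q(x)}\geq\frac{(x-x_0)^2}{4|J||x_1-x_0|}\geq\frac{(x-x_0)^2}{4|J|^2}.\qedhere
\end{equation*}
\end{proof}

For pinched sets we argue by comparison with an ellipse.

\begin{lem}
\label{lem:sections}
Let $E$ be a non-empty section of a $\Lambda$-pinched set $K\subset\R^n$ by a two-dimensional plane $\Pi$, written as in \eqref{eq:graph} in any affine coordinates on $\Pi$. Then there is an ellipse $E_0$ with the same $\alpha,\beta$ such that
\begin{align}
\label{eq:compare}
\kappa_{E_0}\leq\mp(f_E^{\pm})''\leq\Gamma\kappa_{E_0},\qquad\Gamma:=(2\Lambda)^6.
\end{align}
In particular, Lemma \ref{lem:arc} holds for each of the functions $\mp(f_E^{\pm})''$ in place of $\kappa_E$, with the constants $72\Gamma$ and $4\Gamma$.
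\end{lem}

\begin{proof}
We may assume that $\partial K$ has principal curvatures in $[1,\Lambda]$. We first show that the curvature of $\partial E$ varies by a factor of at most $\Lambda':=(2\Lambda)^{3/2}$. This is clear if $n=2$. For $n\geq3$, let $z\in\partial K\cap\Pi$ have outer unit normal $\nu$. By Blaschke's rolling theorem,
\begin{align*}
B_{1/\Lambda}(z-\nu/\Lambda)\subset K\subset B_1(z-\nu).
\end{align*}
Let $\pi$ be the orthogonal projection along $\Pi$, and let $\delta>0$ be the distance from the point $\pi(\Pi)$ to the boundary of $\pi(K)$. Projecting the two inclusions gives $\delta\leq1-|\pi\nu|\leq\Lambda\delta$, and so $\delta\leq1-|\pi\nu|^2\leq2\Lambda\delta$. By Meusnier's formula, the curvature of $\partial E$ at $z$ is a normal curvature of $\partial K$ divided by $(1-|\pi\nu|^2)^{1/2}$. This proves the claim.

After a dilation, the radius of curvature $r$ of $\partial E$ lies in $[1/\Lambda',1]$. In orthonormal coordinates we parametrise the upper arc by the angle $\vartheta\in(0,\pi)$ of its normal. Then
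\begin{align*}
\beta-x=\int_0^\vartheta r(t)\sin t\,dt,\qquad x-\alpha=\int_\vartheta^\pi r(t)\sin t\,dt,\qquad-(f_E^+)''=\frac1{r\sin^3\vartheta}.
\end{align*}
Hence $-(f_E^+)''\,((x-\alpha)(\beta-x))^{3/2}$ takes values in $[\Lambda'^{-3},\Lambda']$, and the same holds for the lower arc with the opposite sign. Since $\Lambda'^4=\Gamma$, we obtain \eqref{eq:compare} in all orthonormal coordinates. Every affine change of coordinates is an isometry followed by a map $(x,y)\mapsto(ax+b,cx+dy+e)$, and maps of this form preserve \eqref{eq:compare}.

Finally, $\Gamma\ell_{E_0}-\ell_E$ is concave and vanishes at $\alpha$ and $\beta$, so $\ell_E\leq\Gamma\ell_{E_0}$. The last assertion now follows from \eqref{eq:compare} and Lemma \ref{lem:arc} for $E_0$.
\end{proof}

\end{document}
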